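# Marked Set Partitions and Products of $q$-Charlier Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the integral of a product of any number of Al-Salam–Carlitz $q$-Charlier polynomials as a sum over marked set partitions. The formula extends to all Al-Salam–Chihara and continuous dual $q$-Hahn polynomials, and to the classical $q$-Charlier polynomials.

## 1. Introduction

Integrals of products of Charlier polynomials count set partitions. Let $N=n_1+\cdots+n_k$, and give color 1 to the first $n_1$ elements of $\{1,\dots,N\}$, color 2 to the next $n_2$, and so on. A partition $\pi$ of this set is *inhomogeneous* if each block has at least two elements, all of different colors. If $L$ is integration against the Poisson measure and $bl(\pi)$ is the number of blocks, then [20]
$$
L(C^a_{n_1}\cdots C^a_{n_k})=\sum_{\pi\text{ inhomogeneous}}a^{bl(\pi)}.\tag{1.1}
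$$

De Médicis, Stanton and White [6] studied a $q$-analogue $C_n(x,a;q)$, obtained by rescaling the Al-Salam–Carlitz polynomials. Their main theorem evaluates the integral $L_q$ of a product of three of them. The answer has coefficients of both signs, so it cannot come from a $q$-statistic on the partitions in (1.1).

Our main result (Theorem 4) treats any number of factors. The idea is to mark one element, other than the smallest, in each block. For the polynomials of [6] the theorem reads
$$
L_q(C_{n_1}\cdots C_{n_k})=\sum_{\pi}q^{cr(\pi)+\binom{bl(\pi)}2}\,(q-1)^{\delta(\pi)}\,a^{bl(\pi)+\delta(\pi)}.\tag{1.2}
$$
Here $\pi$ runs over the marked inhomogeneous partitions, $cr$ is a crossing number, and $\delta$ counts the elements that follow the mark in their block. There is no cancellation for $q\ge1$. This range is optimal, since for every $0<q<1$ and $a>0$ some of the integrals are negative.

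We prove the theorem for the continuous dual $q$-Hahn polynomials and their degenerations. This includes the Al-Salam–Chihara polynomials with all parameters free; the crossing formulas for these that we know of require special parameters. It also includes the classical $q$-Charlier polynomials, for which [6] had no counterpart of its main theorem. In addition we extend a symmetry of the coefficients found in [6] to every $k$. For $k=3$ we give the combinatorial explanation of this symmetry requested there.

The proof combines a $q$-difference equation with a direct count of partitions; it does not use a sign-reversing involution. It does not reach the Askey–Wilson polynomials, whose linearization coefficients are no longer polynomials in the parameters.

The polynomials are introduced in §2 and the marked partitions in §3. In §4 we review earlier work and state Theorem 4, together with a closed formula for three factors. That formula is proved in §5. Theorem 4 and its consequences are proved in §6, and §7 treats the classical $q$-Charlier polynomials.

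We follow [9] for $(x)_n=(x;q)_n$ and the $q$-binomial coefficients. We write $[n]=(1-q^n)/(1-q)$ and $[n]!=[1]\cdots[n]$, and $[z^n]$ extracts a coefficient. All series are formal. The series $E(z)=(-z;q)_\infty$ satisfies $E(z)=(1+z)E(qz)$, and the $q$-binomial theorem reads
$$
\frac{E(Az)}{E(Bz)}=\sum_{n\ge0}\frac{z^n}{(q)_n}\prod_{h=0}^{n-1}(Aq^h-B).\tag{1.3}
$$

## 2. The polynomials

Let $u,v,w,\kappa,\theta$ be parameters with $uw=\kappa\theta$. Put $\rho=v\theta$, $e_1=u+v+w$, $e_2=uv+uw+vw$, and
$$
g(\xi)=\kappa-v(u+w)\xi+v\rho\xi^2,\qquad
f(\xi)=(1-\theta\xi)g(\xi)=\kappa-e_2\xi+e_1\rho\xi^2-\rho^2\xi^3 .
$$
Write $g_n=\prod_{h=0}^{n-1}g(q^h)$ and $f_n=\prod_{h=0}^{n-1}f(q^h)=(\theta)_ng_n$. Define $p_n(X)$ by $p_{-1}=0$, $p_0=1$ and
$$
\begin{gathered}
Xp_n=p_{n+1}+b_np_n+\lambda_np_{n-1},\\
b_n=-e_1q^n+\rho(q^{2n}+q^{2n-1}-q^{n-1}),\qquad \lambda_n=(1-q^n)f(q^{n-1}).
\end{gathered}\tag{2.1}
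$$
For $\kappa=1$ these are the continuous dual $q$-Hahn polynomials in $X/2$ with parameters $-u,-v,-w$ [17, §14.3]. Let $L$ be the linear functional with $L(1)=1$ and $L(p_n)=0$ for $n>0$.

For enumeration it is better to use $P_n(x)=(1-q)^{-n}p_n((1-q)x+b_0)$. We keep the letter $L$ after this change of variable. With $a_h=g(q^h)/(1-q)$,
$$
P_{n+1}=\bigl(x-[n]\,(e_1-\rho(1+q^{n-1}+q^n))\bigr)P_n-[n](1-\theta q^{n-1})a_{n-1}P_{n-1}.\tag{2.2}
$$
Two specializations will recur.

**(A)** Take $w=\theta=0$ and $\kappa=uv+(1-q)a$. Then $a_h=a+uv[h]$, and we obtain the general Al-Salam–Chihara recurrence
$$
P_{n+1}=(x-(u+v)[n])P_n-[n](a+uv[n-1])P_{n-1}.\tag{2.3}
$$

**(B)** In (A) take $u=1$ and $v=a(q-1)$. Then $\kappa=0$ and $a_h=aq^h$. The polynomials $C_n(x,a;q)=P_n(x-a)$ satisfy
$$
C_{n+1}=(x-aq^n-[n])C_n-aq^{n-1}[n]C_{n-1},
$$
which is their definition in [6].

In the proofs, $q,u,v,w,\kappa$ are indeterminates and $\theta=uw/\kappa$. The resulting identities are polynomial in $u,v,w,\kappa,\theta$. Since the hypersurface $uw=\kappa\theta$ is irreducible, they remain valid when $\kappa=0$.

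We need a generating function due to Atakishiyeva and Atakishiyev [3], and we include a proof because its operator is used again. Put
$$
\varepsilon_n(t)=\frac{t^nE(\rho q^nt)}{(q)_n},\qquad d(t)=(1+ut)(1+vt)(1+wt)=1+e_1t+e_2t^2+\kappa\rho t^3,
$$
with $\varepsilon_{-1}=0$. For a power series $S$ let
$$
\Theta S(t)=(t^{-1}+\kappa t)S(t)-t^{-1}d(t)S(qt).
$$

**Theorem 1.** *We have*
$$
\Theta\varepsilon_n=\varepsilon_{n-1}+b_n\varepsilon_n+\lambda_{n+1}\varepsilon_{n+1},\tag{2.4}
$$
$$
\sum_{n\ge0}p_n(X)\varepsilon_n(t)=\frac{E(ut)E(vt)E(wt)}{\prod_{h\ge0}(1-Xtq^h+\kappa t^2q^{2h})}.\tag{2.5}
$$

*Proof.* With $\xi=q^n$,
$$
\frac{\varepsilon_n(qt)}{\varepsilon_n(t)}=\frac{\xi}{1+\rho\xi t},\qquad
\frac{\varepsilon_{n-1}}{\varepsilon_n}=\frac{(1-\xi)(1+\rho\xi t/q)}{t},\qquad
\frac{\lambda_{n+1}\varepsilon_{n+1}}{\varepsilon_n}=\frac{f(\xi)t}{1+\rho\xi t}.
$$
After multiplication by $t(1+\rho\xi t)/\varepsilon_n$, both sides of (2.4) become $1-\xi+(\rho-e_1)\xi t+(\kappa-e_2\xi)t^2$.

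By (2.1) and (2.4), the left side $H$ of (2.5) satisfies $\Theta H=XH$, that is,
$$
d(t)H(qt)=(1-Xt+\kappa t^2)H(t).
$$
This equation and $H(0)=1$ determine $H$, and the right side of (2.5) satisfies both. $\square$

A superscript $(j)$ means that $v$ is replaced by $vq^j$, with $u,w,\kappa,\theta$ fixed. Thus $\rho^{(j)}=\rho q^j$ and $g^{(j)}(\xi)=g(q^j\xi)$. Define
$$
\phi_j=\prod_{h=0}^{j-1}(\kappa+vq^hX+v^2q^{2h}),\qquad F_{i,j}=\phi_j\,p_i^{(j)}.
$$
The next lemma collects the usual connection and Christoffel formulas in this notation.

**Lemma 2.** *For every polynomial $S$ we have $L(\phi_jS)=g_jL^{(j)}(S)$. In particular $L(F_{0,j})=g_j$, and $L(F_{i,j})=0$ for $i>0$. Moreover,*
$$
p_m=\sum_{\delta=0}^{\min(j,m)}{j\brack\delta}q^{\binom\delta2}v^\delta\frac{(q)_m}{(q)_{m-\delta}}(\theta q^{m-\delta})_\delta\;p^{(j)}_{m-\delta},\tag{2.6}
$$
$$
F_{n,\gamma}=\sum_{c=0}^{\gamma}{\gamma\brack c}q^{\binom c2}v^c\,\frac{g_{n+\gamma}}{g_{n+c}}\;p_{n+c}.\tag{2.7}
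$$

*Proof.* By (2.5), $H=(1+vt)H^{(1)}$. Also
$$
(1+vt)\varepsilon_n^{(1)}=\varepsilon_n+v(1-q^{n+1})(1-\theta q^n)\varepsilon_{n+1}.
$$
Hence
$$
p_m=p_m^{(1)}+v(1-q^m)(1-\theta q^{m-1})p_{m-1}^{(1)}.\tag{2.8}
$$
Iterating (2.8) gives (2.6), because the $\delta$th elementary symmetric function of $v,vq,\dots,vq^{j-1}$ is ${j\brack\delta}q^{\binom\delta2}v^\delta$.

Next, $\phi_1=vp_1+g(1)$. So $L(\phi_1p_m)$ equals $g(1)$ for $m=0$, equals $v(1-q)(1-\theta)g(1)$ for $m=1$, and vanishes otherwise. By (2.8), these are the values of $g(1)L^{(1)}(p_m)$. This proves the first assertion for $j=1$, and iteration gives all $j$.

Finally, (2.1) gives $L(p_l^2)=(q)_lf_l$. The coefficient of $p_l$ in $F_{n,\gamma}$ is therefore $g_\gamma L^{(\gamma)}(p_n^{(\gamma)}p_l)/((q)_lf_l)$. Expand $p_l$ by (2.6), and use $L^{(\gamma)}\bigl((p_n^{(\gamma)})^2\bigr)=(q)_n(\theta)_ng_{n+\gamma}/g_\gamma$. This gives (2.7). $\square$

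## 3. Marked set partitions

Let $M(n_1,\dots,n_k)$ be the set of inhomogeneous partitions in which each block has one marked element, different from its minimum. Every element then has one of four *types*:

1. it is the minimum of its block;
2. it lies strictly between the minimum and the mark of its block;
3. it is marked;
4. it is greater than the mark of its block.

Let $\beta(\pi)$ and $\delta(\pi)$ count the elements of types 2 and 4, so that $N=2\,bl(\pi)+\beta(\pi)+\delta(\pi)$. A marked block carries the same information as a hook in Gessel's hook factorization [10].

Let $e^+$ be the successor of $e$ in its block, with $e^+=\infty$ if $e$ is the maximum. The *arc of $e$* is $(e,e^+)$. It is *early* if $e$ has type 1 or 2, and *late* otherwise. Define $cr(\pi)$ to be the number of pairs $(e,e')$ with $e<e'<e^+<e'^+$ for which one of the following holds:

- the two arcs are both early or both late;
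- the arc of $e$ is late, the arc of $e'$ is early, and $e'$ has the same color as $e^+$.

For example, take $\pi=1\,\underline2\,4\,|\,3\,\underline5$ in $M(1,1,2,1)$, with the marks underlined. The types are $1,3,1,4,3$. The late arc $(2,4)$ crosses the early arc $(3,5)$, and this crossing counts because 3 and 4 have the same color. The crossing of $(3,5)$ with $(4,\infty)$ does not count. So $cr(\pi)=1$.

Let $\alpha_r,\beta_r,\gamma_r,\delta_r$ count the elements of color $r$ of types $1,2,3,4$. This array is the *profile* of $\pi$. Put
$$
i_r=\sum_{h<r}(\alpha_h-\gamma_h),\qquad j_r=\sum_{h<r}\gamma_h .
$$
These are the numbers of early and late arcs that are open when color $r$ begins. Every profile satisfies
$$
\alpha_r+\beta_r+\gamma_r+\delta_r=n_r,\qquad \beta_r+\gamma_r\le i_r,\qquad\delta_r\le j_r,\qquad i_{k+1}=0,\tag{3.1}
$$
and $j_{k+1}=bl(\pi)$. Define
$$
D(i,j;\alpha,\beta,\gamma,\delta)=q^{\binom\beta2+\binom\delta2}\,
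\frac{[\alpha+\beta+\gamma+\delta]!}{[\alpha]!\,[\beta]!\,[\gamma]!\,[\delta]!}\,
\frac{[i]!}{[i-\beta-\gamma]!}\,\frac{[j]!}{[j-\delta]!}.
$$

**Theorem 3.** *For any array of nonnegative integers satisfying (3.1), the sum of $q^{cr(\pi)}$ over the marked partitions with that profile is*
$$
\prod_{r=1}^kD(i_r,j_r;\alpha_r,\beta_r,\gamma_r,\delta_r).
$$

*Proof.* Build $\pi$ one color at a time. Call an arc *old* if it starts in a previous color, and *new* if it starts in the current one. First choose the word of types for the current color. Then, from left to right, let each element of type 2 or 3 close an old early arc, and each element of type 4 close an old late arc. Each marked partition with the given profile arises exactly once.

Charge the crossing $(e,e')$ to $e^+$. Suppose an element has $h$ old open arcs to choose from. Its choices create $0,1,\dots,h-1$ counted crossings with old arcs. These choices produce the last two quotients in $D$.

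A new arc cannot close within the current color. Hence an element of type 2 or 3 is charged once for each preceding element of its color of type 1 or 2. An element of type 4 is charged once for every preceding element of its color.

So two different letters of the word contribute a crossing exactly when they appear in increasing order. Two equal letters contribute one exactly when both are 2 or both are 4. Summing over the words gives the $q$-multinomial coefficient times $q^{\binom\beta2+\binom\delta2}$. $\square$

## 4. The linearization of products

The linearization problem asks for $L(P_{n_1}\cdots P_{n_k})$. At $q=1$ the family (2.3) consists of the orthogonal Sheffer polynomials, for which there are combinatorial solutions by Foata and Zeilberger [7], Zeng [20], and Kim and Zeng [16].

For general $q$ and $k$, crossing formulas are known in three special cases of (2.3):

- Ismail, Stanton and Viennot [13] treated $u=v=0$, using matchings.
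- Anshelevich [1] treated $v=0$, using partitions; see also [15] and [12].
- Kasraoui, Stanton and Zeng [14] treated $u=1$, $v=aq$, using derangements; see also [11].

None of these contains case (B). There the known results are the formula for $k=3$ and, for larger $k$, a generating function that is a difference of two basic hypergeometric series [6, §4].

To state our result we attach a weight to each color. Given $i,j,\alpha,\beta,\gamma,\delta$, put $R_{-1}=0$ and, for $n\ge0$,
$$
R_n=\sum_{c=0}^n{n\brack c}\prod_{h=0}^{c-1}\bigl(uq^h-\rho q^{j+\alpha+\beta+\gamma-1}\bigr)\prod_{h=0}^{n-c-1}\bigl(wq^h-\rho q^{i+j-1}\bigr).
$$
Then set
$$
W(i,j;\alpha,\beta,\gamma,\delta)=v^\delta(\theta q^{\alpha+\beta+\gamma})_\delta\,(\theta q^{i+\alpha-\gamma})_\gamma\;q^{-\binom\beta2}
\Bigl(R_\beta+(1-q^\beta)\rho\, q^{i+j+\alpha-1}R_{\beta-1}\Bigr).\tag{4.1}
$$
Write $W_r(\pi)=W(i_r,j_r;\alpha_r,\beta_r,\gamma_r,\delta_r)$. In case (A), the weight (4.1) is simply $u^\beta v^\delta$.

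**Theorem 4.** *For all $k\ge1$ and $n_1,\dots,n_k\ge0$,*
$$
L(P_{n_1}\cdots P_{n_k})=\sum_{\pi\in M(n_1,\dots,n_k)}q^{cr(\pi)}\,a_0a_1\cdots a_{bl(\pi)-1}\prod_{r=1}^kW_r(\pi).\tag{4.2}
$$
*In particular, for the Al-Salam–Chihara polynomials (2.3),*
$$
L(P_{n_1}\cdots P_{n_k})=\sum_{\pi\in M(n_1,\dots,n_k)}q^{cr(\pi)}u^{\beta(\pi)}v^{\delta(\pi)}\prod_{h=0}^{bl(\pi)-1}(a+uv[h]),\tag{4.3}
$$
*and (1.2) holds for the polynomials $C_n(x,a;q)$.*

Both sides of (4.3) are polynomials in $q,a,u,v$, so it holds for every $q$. If $v=0$, every mark must be the maximum of its block, and (4.3) becomes Anshelevich's theorem. Taking also $u=0$ gives the theorem of [13].

The general weights are nonnegative in the natural range. Let $\kappa=1$, $0<q<1$ and $0\le u,v,w\le1$. Then $a_h=(1-uvq^h)(1-vwq^h)/(1-q)\ge0$. Since $\beta\le i$, each factor in $R_\beta$ and $R_{\beta-1}$ is a power of $q$ times $u(1-vwq^m)$ or $w(1-uvq^m)$, with $m\ge0$. So every term of (4.2) is nonnegative.

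The content of Theorem 4 is the explicit enumeration. Nonnegativity alone is accessible through Askey's monotonicity criterion [2], or through the path expansions of de Médicis and Stanton [5].

For three factors there is a closed form, symmetric in the three degrees.

**Theorem 5.** *Let $N=n_1+n_2+n_3$. Then*
$$
L(p_{n_1}p_{n_2}p_{n_3})=\sum_{s}f_s\prod_{r=1}^3\frac{(q)_{n_r}}{(q)_{s-n_r}}\;
[z^{N-2s}]\,\frac{(1+\rho q^{s-1}z)\,E(uz)E(vz)E(wz)}{\prod_{r=1}^3E(\rho q^{n_r-1}z)},\tag{4.4}
$$
*where $\max(n_1,n_2,n_3)\le s\le N/2$.*

Case (A) of Theorem 5 is Theorem 1 of [14]. Case (B) evaluates the same quantity as the main theorem of [6], in the form
$$
L_q(C_{n_1}C_{n_2}C_{n_3})=\sum_sa^sq^{\binom s2}\prod_{r=1}^3\frac{[n_r]!}{[s-n_r]!}
\sum_{\beta+\delta=N-2s}\frac{q^{\binom\beta2+\binom\delta2}\,(a(q-1))^\delta}{[\beta]!\,[\delta]!}.
$$
For $(n_1,n_2,n_3)=(2,2,1)$ this is $a^2q(1+q)^2(1+a(q-1))$, in agreement with the example in [6].

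Other expressions for three factors are known beyond case (A). In the terminating cases they follow by duality from the product formulas for $q$-Hahn and $q$-Racah polynomials ([19], [9, Chapter 8]). Multiple sums for the Askey–Wilson polynomials are given in [8]. We have not seen the form (4.4), and it is this form that leads to Theorem 4.

## 5. The product of three polynomials

We prove Theorem 5 with the difference system for linearization coefficients, as in [2] and [12]. Let $I(n_1,n_2,n_3)$ denote the right side of (4.4), and put
$$
J=\sum_{n_1,n_2,n_3\ge0}I(n_1,n_2,n_3)\,\varepsilon_{n_1}(t_1)\varepsilon_{n_2}(t_2)\varepsilon_{n_3}(t_3).
$$
Let $\Theta_r$ denote $\Theta$ acting on $t_r$. We shall show that $\Theta_1J=\Theta_2J$.

**Step 1: summing over the degrees.** Write $\tau=1/t$. Newton interpolation at the points $-\rho q^{s-1},-\rho q^{s-2},\dots$ gives
$$
\tau^c=\sum_{j=0}^c{c\brack j}(-\rho q^{s-j-1})^{c-j}\prod_{h=1}^j(\tau+\rho q^{s-h}).
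$$
The product on the right equals $t^{-j}E(\rho q^{s-j}t)/E(\rho q^st)$. Multiply by $z^c/(q)_c$, sum over $c$, and use (1.3) to get
$$
\sum_{j\ge0}\frac{z^j\,t^{s-j}E(\rho q^{s-j}t)}{(q)_j\,E(\rho q^{s-j-1}z)}=\frac{t^sE(\rho q^st)}{E(-z\tau)}.\tag{5.1}
$$

Put $\tau_r=1/t_r$ and
$$
K(z)=\frac{E(uz)E(vz)E(wz)}{\prod_{r=1}^3E(-z\tau_r)}=\sum_{s\ge0}K_sz^s,\qquad
\Pi_s=\prod_{r=1}^3t_r^sE(\rho q^st_r),
$$
with $K_s=0$ for $s<0$. Let $\widetilde K_s=K_s+\rho q^{s-1}K_{s-1}$. Apply (5.1) in each variable, with $j=s-n_r$. Terms with $j>s$ do not affect the coefficient of $z^s$, so
$$
J=\sum_{s\ge0}f_s\,\Pi_s\widetilde K_s.\tag{5.2}
$$
The $s$th summand is a power series in $t_1,t_2,t_3$ of order at least $2s$.

**Step 2: applying $\Theta_1$.** Fix $s$ and put $\eta=\rho q^s$. We have
$$
d(z)K(qz)=K(z)\prod_{r=1}^3(1-z\tau_r).\tag{5.3}
$$
The substitution $t_1\to qt_1$ multiplies $\Pi_s$ by $q^s/(1+\eta t_1)$. It also turns $q^s\widetilde K_s$ into $[z^s]\,(1+\eta z)K(qz)/(1-z\tau_1)$. Therefore
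$$
\frac{\Theta_1(\Pi_s\widetilde K_s)}{\Pi_s}=(\tau_1+\kappa t_1)\widetilde K_s-[z^s]\,K(qz)\frac{(1+\eta z)\,d(t_1)}{(1+\eta t_1)(t_1-z)}.\tag{5.4}
$$

Since $\eta^2d(-1/\eta)=-q^{-s}f(q^s)$, partial fractions in $t$ give
$$
\frac{(1+\eta z)\,d(t)}{(1+\eta t)(t-z)}
=\frac{d(z)}{t-z}+\kappa q^{-s}(1+\eta z)t-\frac{q^{-s}f(q^s)\,t}{1+\eta t}+\frac{d(z)-1-\eta z}{z}.
$$
We insert these four terms in (5.4), and write $\equiv$ for equality up to an expression symmetric in $t_1,t_2,t_3$.

- By (5.3), the first contributes $-\tau_1\bigl(K_s-(\tau_2+\tau_3)K_{s-1}+\tau_2\tau_3K_{s-2}\bigr)$.
- The second contributes $-\kappa t_1\widetilde K_s$.
- The third contributes $f(q^s)t_1K_s/(1+\eta t_1)$.
- The contribution of the fourth is symmetric.

Hence (5.4) is
$$
\equiv\ \tau_1(\tau_2+\tau_3+\eta/q)K_{s-1}+\frac{f(q^s)t_1K_s}{1+\eta t_1}
\ \equiv\ -(\tau_2+\eta/q)(\tau_3+\eta/q)K_{s-1}+\frac{f(q^s)t_1K_s}{1+\eta t_1}.
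$$

**Step 3: telescoping.** Put $U_{-1}=0$ and
$$
U_s=\frac{f_{s+1}\Pi_s\,t_1K_s}{1+\rho q^st_1}.
$$
For $s\ge1$ we have $\Pi_{s-1}=\Pi_s\prod_r(\tau_r+\rho q^{s-1})$. So Step 2 says that
$$
f_s\,\Theta_1(\Pi_s\widetilde K_s)\equiv U_s-U_{s-1}\qquad(s\ge0).
$$
The order of $U_s$ tends to infinity with $s$. Summing over $s$ in (5.2) shows that $\Theta_1J$ is symmetric. Since $J$ is symmetric too, $\Theta_1J=\Theta_2J$.

**Step 4: uniqueness.** By (2.4), the last equation means that
$$
\begin{aligned}
&I(l+1,m,n)+b_lI(l,m,n)+\lambda_lI(l-1,m,n)\\
&\qquad=I(l,m+1,n)+b_mI(l,m,n)+\lambda_mI(l,m-1,n).
\end{aligned}
$$
The numbers $L(p_lp_mp_n)$ satisfy the same equation, because both sides then equal $L(Xp_lp_mp_n)$.

When $l=0$, the range of $s$ in (4.4) is empty unless $m=n$, and $I(0,n,n)=(q)_nf_n$. Thus $I(0,m,n)=L(p_mp_n)$. Induction on $l$ completes the proof of Theorem 5. $\square$

## 6. Combinatorial evaluation of $L(P_{n_1}\cdots P_{n_k})$

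We now convert Theorem 5 into a rule for multiplying $F_{i,j}$ by $p_m$. The indices $i$ and $j$ will count the open early and late arcs. The rule resembles the Pieri rules for spin $q$-Whittaker polynomials [4], although we make no use of those.

**Lemma 6.** *For $i,j,m\ge0$,*
$$
p_mF_{i,j}=\sum(1-q)^{\beta+\gamma+\delta}\,D(i,j;\alpha,\beta,\gamma,\delta)\,W(i,j;\alpha,\beta,\gamma,\delta)\,F_{i+\alpha-\gamma,\;j+\gamma},\tag{6.1}
$$
*summed over nonnegative $\alpha,\beta,\gamma,\delta$ with sum $m$, $\beta+\gamma\le i$ and $\delta\le j$.*

*Proof.* First let $j=0$. The coefficient of $p_l$ in $p_mp_i$ is $I(l,m,i)/((q)_lf_l)$. In (4.4), separate the factor
$$
\frac{E(vz)}{E(\rho q^{l-1}z)}=\sum_{c\ge0}\frac{q^{\binom c2}v^c(\theta q^{l-c})_c}{(q)_c}\,z^c,
$$
and put
$$
Z_\beta=[z^\beta]\,\frac{(1+\rho q^{s-1}z)E(uz)E(wz)}{E(\rho q^{m-1}z)E(\rho q^{i-1}z)}.
$$
We obtain
$$
p_mp_i=\sum\frac{(q)_m(q)_i}{(q)_{s-l}(q)_{s-m}(q)_{s-i}}\,\frac{f_s}{f_l}\,\frac{q^{\binom c2}v^c(\theta q^{l-c})_c}{(q)_c}\,Z_\beta\;p_l ,
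$$
summed over nonnegative $l,s,c,\beta$ with $s\ge\max(l,m,i)$ and $c+\beta=l+m+i-2s$.

Set $\alpha=s-i$, $\gamma=s-l+c$ and $n=l-c=i+\alpha-\gamma$. The range of summation becomes
$$
\alpha+\beta+\gamma=m,\qquad \beta+\gamma\le i,\qquad 0\le c\le\gamma,
$$
and we have
$$
s-l=\gamma-c,\qquad s-m=i-\beta-\gamma,\qquad
\frac{f_s}{f_l}(\theta q^{l-c})_c=(\theta q^n)_\gamma\frac{g_{n+\gamma}}{g_{n+c}}.
$$
Since $Z_\beta$ does not depend on $c$, the sum over $c$ is evaluated by (2.7). This gives
$$
p_mp_i=\sum_{\substack{\alpha+\beta+\gamma=m\\ \beta+\gamma\le i}}\frac{(q)_m(q)_i\,(\theta q^{i+\alpha-\gamma})_\gamma}{(q)_\alpha(q)_\gamma(q)_{i-\beta-\gamma}}\,Z_\beta\;F_{i+\alpha-\gamma,\gamma},\qquad s=i+\alpha.\tag{6.2}
$$

For general $j$, expand $p_m$ by (2.6). Apply (6.2), with $v$ replaced by $vq^j$, to each product $p_{m-\delta}^{(j)}p_i^{(j)}$. Then multiply by $\phi_j$, noting that $\phi_jF^{(j)}_{n,\gamma}=F_{n,j+\gamma}$. In this application of (6.2), formula (1.3) gives
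$$
(q)_\beta Z_\beta=R_\beta+(1-q^\beta)\rho q^{i+j+\alpha-1}R_{\beta-1}.
$$
The coefficient attached to $(\alpha,\beta,\gamma,\delta)$ is therefore
$$
\frac{(q)_m}{(q)_\alpha(q)_\beta(q)_\gamma(q)_\delta}\,\frac{(q)_i}{(q)_{i-\beta-\gamma}}\,\frac{(q)_j}{(q)_{j-\delta}}\;q^{\binom\beta2+\binom\delta2}\,W=(1-q)^{\beta+\gamma+\delta}DW.\qquad\square
$$

*Proof of Theorem 4.* Starting from $F_{0,0}=1$, multiply successively by $p_{n_1},\dots,p_{n_k}$ using Lemma 6. Then apply $L$. By Lemma 2, only the terms ending in some $F_{0,s}$ survive, and $L(F_{0,s})=g_s$.

The surviving terms are indexed by the arrays (3.1), with $s=j_{k+1}=\sum_r\alpha_r$. Each carries the power $(1-q)^{N-s}$. Passing from the $p_n$ to the $P_n$ divides by $(1-q)^N$, which leaves $g_s/(1-q)^s=a_0\cdots a_{s-1}$. Theorem 3 replaces the product of the factors $D$ by the sum of $q^{cr(\pi)}$ over the marked partitions with the given profile.

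This proves (4.2). The specializations (A) and (B) give (4.3) and (1.2). $\square$

Both positivity statements of [6], Corollaries 7 and 9 there, can be read off from (1.2). Its Corollary 8, which was proved analytically for $k=3$, extends to every $k$.

**Corollary 7.** *Let $c_m$ be the coefficient of $a^m$ in $L_q(C_{n_1}\cdots C_{n_k})$. Then $c_{N-m}=(q-1)^{N-2m}c_m$ for $0\le m\le N/2$.*

*Proof.* Let $M_s(\beta,\delta)$ be the sum of $q^{cr(\pi)}$ over the marked partitions with $s$ blocks, $\beta$ elements of type 2 and $\delta$ elements of type 4.

The recurrence (2.3) is symmetric in $u$ and $v$. So are the products $\prod_{h<s}(a+uv[h])$, and they have distinct degrees in $a$. Hence (4.3) forces $M_s(\beta,\delta)=M_s(\delta,\beta)$.

In (1.2), this pairs $a^{s+\delta}(q-1)^\delta$ with $a^{s+\beta}(q-1)^\beta$. If $m=s+\delta$, then $s+\beta=N-m$ and $\beta-\delta=N-2m$. $\square$

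For three factors the pairing can be made explicit.

**Proposition 8.** *There is an explicit involution on $M(n_1,n_2,n_3)$ that preserves $cr$ and $bl$ and exchanges $\beta$ and $\delta$.*

*Proof.* Encode $\pi$ by a triple $(\omega,\iota,\sigma)$ as follows.

- The word $\omega$ lists the types of the elements of color 2, except that a marked element in a block of size two is recorded as 4. So $\omega$ has $\beta(\pi)$ letters 2 and $\delta(\pi)$ letters 3.
- The sequence $\iota$ lists the block predecessors of the elements of color 2 that are not minima, taken from left to right.
- Order the arcs ending in color 3 by putting the early ones first, and ordering each kind by left endpoint. Then $\sigma(h)$ is the rank of the arc ending at the $h$th element of color 3.

This is a bijection onto the triples satisfying three conditions. The word $\omega\in\{1,2,3,4\}^{n_2}$ has $n_3-n_1$ more letters 1 than letters 4. The sequence $\iota$ consists of distinct elements of color 1, one for each letter of $\omega$ other than 1. Finally, $\sigma$ is any permutation of $\{1,\dots,n_3\}$.

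Let $nin$ count the pairs of letters of a word that appear in strictly increasing order. Use the charging in the proof of Theorem 3.

The crossings charged to color 2 with old arcs number $c(\iota)$, a quantity depending only on $\iota$. Those with new arcs give $\binom\beta2$ and all increasing pairs of $\omega$ except the pairs $(3,4)$.

Among the crossings charged to color 3, those with an infinite arc starting in color 2 give the increasing pairs $(3,4)$ of $\omega$. The others give $nin(\sigma)+\binom\delta2$. Thus
$$
cr(\pi)=nin(\omega)+nin(\sigma)+c(\iota)+\binom{\beta(\pi)}2+\binom{\delta(\pi)}2 .
$$

Now reverse the subword of $\omega$ formed by the letters 2 and 3, and interchange these two letters. Leave $\iota$ and $\sigma$ unchanged. This involution preserves $nin(\omega)$ and exchanges $\beta$ and $\delta$. It therefore preserves both $cr$ and $bl$. $\square$

The range in which (1.2) has no cancellation cannot be enlarged by any other formula.

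**Corollary 9.** *Let $a>0$ and $q>0$. The numbers $L_q(C_{n_1}\cdots C_{n_k})$ are all nonnegative if and only if $q\ge1$.*

*Proof.* For $q\ge1$ use (1.2). Let $0<q<1$. In case (B) we have $v=a(q-1)<0$, $\rho=0$ and $f(\xi)=-v\xi$. Hence $f_n>0$, and $f_{n+h}/f_n\to0$ as $n\to\infty$ for each $h\ge1$. Theorem 5 then gives
$$
\lim_{n\to\infty}\frac{L(p_mp_n^2)}{(q)_nf_n}=(q)_m\,[z^m]E(z)E(vz).
$$
The entire function $E(z)E(vz)$ equals 1 at the origin and vanishes at the positive number $-1/v$. So one of its Taylor coefficients is negative. For that $m$ and all large $n$, $L_q(C_mC_n^2)<0$. $\square$

Our last consequence concerns the $(q,y)$-Laguerre polynomials $L_n^{(\nu)}$ of Pan and Zeng [18], defined by
$$
L^{(\nu)}_{n+1}=(x-y[n+\nu+1]-[n])L_n^{(\nu)}-y[n][n+\nu]L_{n-1}^{(\nu)}.
$$
For integers $\nu\ge0$ they proved that the linearization coefficients lie in $\mathbb N[q,y]$, and raised the problem of interpreting them. After a translation of $x$, these polynomials are (2.3) with $u=1$, $v=yq^{\nu+1}$ and $a=y[\nu+1]$. Thus (4.3) gives an interpretation for every $\nu$.

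**Corollary 10.** *We have*
$$
L(L^{(\nu)}_{n_1}\cdots L^{(\nu)}_{n_k})=\sum_{\pi\in M(n_1,\dots,n_k)}y^{bl(\pi)+\delta(\pi)}\,q^{cr(\pi)+(\nu+1)\delta(\pi)}\,[\nu+1][\nu+2]\cdots[\nu+bl(\pi)].
$$

This model is different from the derangement models for $q=1$ [7] and for $\nu=0$ [14], and we do not give bijections with them.

## 7. The classical $q$-Charlier polynomials

Let $\hat C_n(x;a;q)$ be the monic classical $q$-Charlier polynomials, scaled as in [6, (7.3)], and let $\hat L$ be their functional. Their recurrence coefficients are
$$
\hat b_n=q^{-n}[n](1+a(1-q)q^{-n})+aq^{-1-2n},\qquad
\hat\lambda_n=aq^{1-3n}[n](1+a(1-q)q^{-n}).
$$
Put $Q=1/q$ and $c=a(Q-1)$. In base $Q$ these become
$$
\hat b_n=aQ+Q[n]_Q\bigl(1+c(1+Q^{n-1}+Q^n)\bigr),\qquad \hat\lambda_n=aQ^{2n}[n]_Q(1+cQ^{n-1}).
$$
Compare this with (2.2) in base $Q$, taking
$$
u=w=\kappa=0,\qquad v=1,\qquad\theta=\rho=-c.
$$
Then $a_h=aQ^{2h}$ and $\hat C_n(x)=Q^nP_n(x/Q-a)$. Theorem 4 gives, for every $k$,
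$$
\hat L(\hat C_{n_1}\cdots\hat C_{n_k})=Q^N\sum_{\pi\in M(n_1,\dots,n_k)}a^{bl(\pi)}\,Q^{cr(\pi)+bl(\pi)(bl(\pi)-1)}\prod_{r=1}^kW_r(\pi).\tag{7.1}
$$
The weight (4.1) is now
$$
W=c^\beta Q^{-\binom\beta2}(-cQ^{\alpha+\beta+\gamma};Q)_\delta\,(-cQ^{i+\alpha-\gamma};Q)_\gamma\,
\bigl(S_\beta+(Q^\beta-1)Q^{i+j+\alpha-1}S_{\beta-1}\bigr),
$$
where $S_{-1}=0$ and
$$
S_n=\sum_{h=0}^n{n\brack h}_QQ^{h(j+\alpha+\beta+\gamma-1)+(n-h)(i+j-1)}.
$$

For three factors, Theorem 5 gives
$$
\hat L(\hat C_{n_1}\hat C_{n_2}\hat C_{n_3})=Q^N\sum_sa^sQ^{s(s-1)}(-c;Q)_s\prod_{r=1}^3\frac{[n_r]!_Q}{[s-n_r]!_Q}\,
\bigl(T_{N-2s}+c(Q-1)Q^{s-1}T_{N-2s-1}\bigr),\tag{7.2}
$$
where $T_{-1}=0$ and
$$
T_m=\sum_{h_0+h_1+h_2+h_3=m}\frac{Q^{\binom{h_0}2}}{[h_0]!_Q}\prod_{r=1}^3\frac{(cQ^{n_r-1})^{h_r}}{[h_r]!_Q}.
$$

Every term in (7.1) and (7.2) is nonnegative throughout the usual range of orthogonality, $a>0$ and $0<q<1$. Thus the two $q$-Charlier families of [6] are enumerated by the same marked partitions, with the same crossing statistic.

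## References

[1] M. Anshelevich, Linearization coefficients for orthogonal polynomials using stochastic processes, *Ann. Probab.* 33 (2005), 114–136.

[2] R. Askey, Linearization of the product of orthogonal polynomials, in *Problems in Analysis*, Princeton Univ. Press, 1970, 131–138.

[3] M. Atakishiyeva and N. Atakishiyev, A non-standard generating function for continuous dual $q$-Hahn polynomials, *Rev. Mat. Teor. Apl.* 18 (2011), 111–120.

[4] A. Borodin and S. Korotkikh, Inhomogeneous spin $q$-Whittaker polynomials, arXiv:2104.01415.

[5] A. de Médicis and D. Stanton, Combinatorial orthogonal expansions, *Proc. Amer. Math. Soc.* 124 (1996), 469–473.

[6] A. de Médicis, D. Stanton and D. White, The combinatorics of $q$-Charlier polynomials, *J. Combin. Theory Ser. A* 69 (1995), 87–114; arXiv:math/9307208.

[7] D. Foata and D. Zeilberger, Laguerre polynomials, weighted derangements, and positivity, *SIAM J. Discrete Math.* 1 (1988), 425–433.

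[8] M. Foupouagnigni, W. Koepf and D. D. Tcheutia, Connection and linearization coefficients of the Askey–Wilson polynomials, *J. Symbolic Comput.* 53 (2013), 96–118.

[9] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge Univ. Press, 2004.

[10] I. Gessel, A coloring problem, *Amer. Math. Monthly* 98 (1991), 530–533.

[11] B.-H. Hwang, J. S. Kim, J. Oh and S.-H. Yu, On linearization coefficients of $q$-Laguerre polynomials, *Electron. J. Combin.* 27(2) (2020), P2.22.

[12] M. E. H. Ismail, A. Kasraoui and J. Zeng, Separation of variables and combinatorics of linearization coefficients of orthogonal polynomials, *J. Combin. Theory Ser. A* 120 (2013), 561–599.

[13] M. E. H. Ismail, D. Stanton and G. Viennot, The combinatorics of $q$-Hermite polynomials and the Askey–Wilson integral, *European J. Combin.* 8 (1987), 379–392.

[14] A. Kasraoui, D. Stanton and J. Zeng, The combinatorics of Al-Salam–Chihara $q$-Laguerre polynomials, *Adv. in Appl. Math.* 47 (2011), 216–239.

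[15] D. Kim, D. Stanton and J. Zeng, The combinatorics of the Al-Salam–Chihara $q$-Charlier polynomials, *Sém. Lothar. Combin.* 54 (2006), B54i.

[16] D. Kim and J. Zeng, A combinatorial formula for the linearization coefficients of general Sheffer polynomials, *European J. Combin.* 22 (2001), 313–332.

[17] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.

[18] Q. Pan and J. Zeng, Combinatorics of $(q,y)$-Laguerre polynomials and their moments, *Sém. Lothar. Combin.* 81 (2020), B81e.

[19] D. Stanton, Product formulas for $q$-Hahn polynomials, *SIAM J. Math. Anal.* 11 (1980), 100–107.

[20] J. Zeng, Linéarisation de produits de polynômes de Meixner, Krawtchouk, et Charlier, *SIAM J. Math. Anal.* 21 (1990), 1349–1368.
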